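\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{remark}[equation]{Remark}
\newcommand\E{\mathbb{E}}
\newcommand\PP{\mathbb{P}}
\newcommand\tO{\widetilde{O}}
\newcommand\ee{\mathrm{e}}
\newcommand\one{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}

\title{Asymptotic uniformity of face lengths and the full face distribution of the complete graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the partition formed by the lengths of all the faces in a uniformly random orientable embedding of a fixed graph. For a graph with minimum degree $\delta$ and a good spectral gap, we condition on the faces of polylogarithmic length. We show that the remaining face lengths are distributed like the long cycles of a random permutation of the correct parity. The error in total variation is $\delta^{-2}$, up to logarithmic factors.

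For the complete graph $K_n$ we also determine the distribution of the short faces. The whole partition of face lengths is at total variation distance $(\frac32\ee^{-7/12}+o(1))/n$ from the cycle type of a random permutation of the correct parity with no cycles of length one or two. The main tool is a determinantal formula for the probability that an embedding has one face.
\end{abstract}

\section{Introduction}

\subsection{Background}

An orientable $2$-cell embedding of a connected graph is specified by a cyclic ordering of the edges at each vertex \cite{MT}. Choosing these orderings uniformly gives the basic model of random topological graph theory \cite{White}. Even for $K_n$, the faces of such an embedding are hard to describe. Stahl \cite{Stahl} bounded their expected number by $n+\ln n$. Campion Loth, Halasz, Masa\v{r}\'ik, Mohar and \v{S}\'amal \cite{CHMMS} showed that it lies between $\frac12\ln n-2$ and $3.65\ln n$ for large $n$.

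Much more is known when the graph is itself random. Gamburd \cite{Gamburd} and Chmutov and Pittel \cite{CP} glued polygons along a random matching of their sides, which is dual to embedding a configuration model. They showed that the resulting permutation is close in total variation to a uniform permutation of the appropriate sign. This determines all the face lengths at once. See \cite{BCP} for a probabilistic approach to this model. These arguments depend on the random matching, which a fixed graph does not provide.

The closest result for a fixed graph is due to Campion Loth \cite{CL}. He showed that the faces meeting a given vertex of $K_n$ contain, on average, a $1-o(1)$ proportion of the half-edges. He also showed that the number of these faces is close in total variation to the number of cycles of a random permutation of $n-1$ symbols. This permutation is uniform given its sign, and the distribution of the sign is left undetermined. The proof gives an error of $O(n^{-1/4}\sqrt{\ln n})$.

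In this paper we prove an analogue of the theorems of Gamburd and of Chmutov and Pittel for fixed graphs. For $K_n$ it strengthens the comparison in \cite{CL} in three ways. It covers every face, with no unknown parameter. It gives the joint distribution of the exact face lengths, and not only their number. It also gives the exact asymptotic size of the error.

\subsection{Random embeddings of graphs}

Let $G$ be a connected simple graph with vertex set $V$, $|V|=n$, and minimum degree $\delta$. A \emph{dart} is an ordered pair $(u,v)$ of adjacent vertices, with \emph{tail} $u$ and \emph{head} $v$. Let $N$ be the number of darts, so that $n\delta\le N\le n^2$. In a \emph{random embedding}, each vertex $v$ independently receives a uniform cyclic permutation $\rho_v$ of its neighbours. The \emph{faces} are the cycles of the permutation
\[
 \varphi(u,v)=(v,\rho_v(u)).
\]
Their lengths form a partition of $N$. By Euler's formula, the number of faces is congruent to $N/2-n$ modulo $2$.

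For a partition $\lambda$ with $c_k$ parts equal to $k$, put $z_\lambda=\prod_k k^{c_k}c_k!$. A uniform permutation has cycle type $\lambda$ with probability $1/z_\lambda$.

\begin{definition}
Let $\nu_{N,t,\varepsilon}$ be the distribution of the cycle type of a uniform permutation of $N$ symbols, conditioned on all its cycles being longer than $t$ and on their number being congruent to $\varepsilon$ modulo $2$.
\end{definition}

We write $\|\mu-\nu\|=\frac12\sum_x|\mu(x)-\nu(x)|$ for total variation distance. If $1=x_1\ge x_2\ge\dots\ge x_n$ are the eigenvalues of the simple random walk on $G$, the \emph{spectral gap} is $\gamma=1-\max\{|x_2|,|x_n|\}$. It is positive when $G$ is not bipartite.

\subsection{Main Results}

The very short faces reflect the local structure of the graph. Our first theorem says that, once these are known, the remaining face lengths are universal. Set
\[
 L=\frac{\ln n}{\gamma},\qquad T=\lceil L^{20}\rceil .
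\]
Call a face \emph{short} if its length is at most $T$, and \emph{long} otherwise.

\begin{theorem}\label{thm:general}
There is an absolute constant $C$ such that the following holds for every connected non-bipartite simple graph $G$. Let $U$ be the set of short faces of a random embedding. Let $N_U$ be the number of darts outside these faces, and let $\varepsilon_U=N/2-n-|U|$. Let $\Lambda_U$ be the conditional distribution, given $U$, of the partition formed by the lengths of the long faces. Then
\[
 \E\,\|\Lambda_U-\nu_{N_U,T,\varepsilon_U}\|\le \frac{L^C}{\delta^2}.
\]
\end{theorem}

No regularity is assumed. For example, the bound tends to zero whenever $\gamma$ is bounded below and $\delta$ exceeds a suitable fixed power of $\ln n$. For the complete graph we obtain the following.

\begin{theorem}\label{thm:complete}
Let $\Lambda(K_n)$ be the distribution of the partition formed by all the face lengths in a random embedding of $K_n$. Let $N=n(n-1)$ and $\varepsilon=\binom n2-n$. Then, for an absolute constant $C$,
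\[
 \|\Lambda(K_n)-\nu_{N,2,\varepsilon}\|=\frac{3\,\ee^{-7/12}}{2n}+O\!\left(\frac{(\ln n)^C}{n^2}\right).
\]
\end{theorem}

In particular, every statistic of the face lengths of $K_n$ is within $O(1/n)$ in total variation of the same statistic for permutations. The leading term comes entirely from a slight excess of faces of lengths $3$ and $4$.

The proof compares the probabilities of two partitions by cutting two segments out of a long face and closing them up. Section~\ref{sec:partial} estimates the probability that a segment closes. Section~\ref{sec:char} shows that closing it hardly changes the probability that the rest of the embedding is a single face. Section~\ref{sec:uniform} combines these estimates, and Section~\ref{sec:complete} treats $K_n$.

As in \cite{CL}, we use the fact that only hook characters are nonzero on a full cycle. Its use in counting factorizations goes back to Stanley \cite{Stanley}, and our integral formula is a many-vertex relative of a formula of Boccara \cite{Boccara}. Exterior powers were applied to one-face embeddings by Burman and Zvonkine \cite{BZ}. Revealing a face one dart at a time is a standard device, used for instance in \cite{BCP,CHMMS}.

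\section{Partial embeddings}\label{sec:partial}

Until the end of Section~\ref{sec:uniform} we assume that $n$ is large and $\delta\ge L^A$, where $A\ge200$ is a sufficiently large absolute constant. Otherwise Theorem~\ref{thm:general} is trivial for large $C$, since $L\ge\ln3>1$. We write $\tO(x)$ for a quantity of absolute value at most $L^cx$, where $c$ is an absolute constant not depending on $A$. Put
\[
 \delta_0=\delta/L^6,\qquad g=L^{-15},\qquad \eta=L^{60}/\delta .
\]

We need a class of models that is closed under conditioning. A \emph{hypermap} is a directed multigraph on $V$, with arc set $H$, together with a permutation $b$ of $H$. We require that $b$ maps the arcs entering each vertex $w$ onto the set $H_w$ of arcs leaving $w$. Write $d_w=|H_w|$ and $M=|H|$. The \emph{faces} are the cycles of $\varphi(e)=\pi(b(e))$, where $\pi$ consists of independent uniform full cycles on the sets $H_w$. The sign of $\varphi$ is deterministic, and we call the hypermap \emph{odd} if its number of faces is odd. A random embedding of $G$ is the case where the arcs are the darts and $b$ reverses each dart.

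Suppose we condition on $\varphi(e)=f$, where $f\in H_w$ and $f\neq b(e)$. Deleting $f$ from $\pi$ leaves a uniform full cycle on $H_w\setminus\{f\}$. So we obtain another hypermap. The arcs $e$ and $f$ are merged into one, or deleted if $e=f$, and the arc that $b$ sent to $f$ is now sent to $b(e)$.

A \emph{trail} is a sequence of distinct darts, each starting where the previous one ends. It is \emph{closed} if it ends at its first vertex, and \emph{facial} if $\varphi$ sends each dart but the last to the next one. Condition on some faces and some facial trails, all disjoint, leaving unused darts at every vertex. By the previous paragraph, the result is a hypermap whose arcs are the unused darts and one arc for each trail.

Let $E$ be the $H\times H$ permutation matrix with $E(e,b(e))=1$. Let $P$ be the orthogonal projection onto the vectors that are constant on each $H_w$, and let $Q=I-P$. Let $W$ be the space of vectors with sum zero, and let $\|\cdot\|_W$ be the operator norm on $W$. We identify a vector $s=(s_w)_{w\in V}$ with the diagonal matrix equal to $s_w$ on $H_w$, and define
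\[
 B_s=E(P-sQ),\qquad \Delta(s)=\det\big((I-B_s)|_W\big).
\]
If $e$ enters $w$ and $f$ leaves $w$, then
\begin{equation}\label{eq:entries}
 B_s(e,f)=\frac{1+s_w}{d_w}-s_w\one[f=b(e)].
\end{equation}
All other entries are zero, and every row and column has sum $1$.

\begin{definition}
A hypermap is \emph{good} if it has no loops, it has at most three arcs from any vertex to any other, $\delta_0\le d_w\le n$ for all $w$, and $\|PEP\|_W\le1-g$.
\end{definition}

Suppose the hypermap is good and $0\le s_w\le3\eta$ for all $w$. Then $\|B_s\|\le1$ and $\|B_s^2-(EP)^2\|\le6\eta\le g/2$. Hence
\begin{equation}\label{eq:mix}
 \|B_s^k\|_W\le(1-g/2)^{\lfloor k/2\rfloor},\qquad \|(I-B_s)^{-1}\|_W\le4/g,\qquad \Delta(s)>0.
\end{equation}
The first bound is at most $n^{-20}$ when $k\ge T/10$.

The \emph{double} of a directed multigraph on $V$ is a bipartite graph on two copies of $V$. Each arc gives an edge from the first copy of its tail to the second copy of its head. Let $\mathcal F$ be the family of edge cuts in the double of $G$, regarded as sets of darts. A set of darts is \emph{$a$-dense} if it contains at least $a|F|$ members of every $F\in\mathcal F$.

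We use Cheeger's inequality \cite[Chapter 13]{LP}: the conductance $\Phi$ of a graph and the second eigenvalue $x$ of its random walk satisfy $\Phi^2/2\le1-x\le2\Phi$. The double of $G$ has second eigenvalue $1-\gamma$, so its conductance is at least $1/(2L)$. In particular, if the side of a cut $F$ with smaller total degree has $i$ vertices, then
\begin{equation}\label{eq:cut}
 |F|\ge i\delta/(2L).
\end{equation}

\begin{lemma}\label{lem:good}
Condition on some faces and at most two facial trails, neither of which is closed. If the unused darts are $L^{-6}$-dense, then the resulting hypermap is good.
\end{lemma}

\begin{proof}
The conditions on loops and parallel arcs are clear. The darts leaving $w$ form a member of $\mathcal F$, so $\delta_0\le d_w\le\deg_G(w)$. Passing from $G$ to the hypermap increases no degree, and keeps at least an $L^{-6}$ proportion of each cut. The double of the hypermap therefore has conductance at least $L^{-7}/2$. Its second eigenvalue is $\|PEP\|_W$, which is thus at most $1-L^{-14}/8\le1-g$.
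\end{proof}

\begin{lemma}\label{lem:walk}
Let $e,f,e'$ be arcs of a good hypermap, not necessarily distinct.
\begin{enumerate}
\item For $k\le T$, the face through $e$ has length $k$ with probability $\tO(\delta^{-2})$.
\item For $T/2\le k\le2T$,
\[
 \PP\big[\varphi^k(e)=f,\ \varphi^i(e)\notin\{e,f,e'\}\text{ for }0<i<k\big]=\frac{1+\tO(\delta^{-1})}{M}.
\]
The term $\tO(\delta^{-1})$ may be replaced by $\tO(\delta^{-2})$ if the head of $e$ is not the tail of $f$ or of $e'$, and the head of $e'$ is not the tail of $f$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $B=B_s$ with $s_w=1/(d_w-1)$. This is a doubly stochastic matrix with entries at most $\eta$. The \emph{weight} of a walk $e=e_0,e_1,\dots,e_k=f$ is $\prod_iB(e_{i-1},e_i)$. Its $i$th step takes place at the tail of $e_i$, and prescribes $\pi(b(e_{i-1}))=e_i$. Call the walk \emph{admissible} if $e_1,\dots,e_{k-1}$ are distinct and avoid $e,f,e'$, and the prescribed values close no cycle of $\pi$. The event in (2) says that $\varphi$ follows an admissible walk. If $k_w$ steps take place at $w$, then $\varphi$ follows a given admissible walk with probability
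\[
 \prod_w\frac1{(d_w-1)(d_w-2)\cdots(d_w-k_w)}.
\]
This is its weight multiplied by $1+O(\eta x)$, where $x\le k^2$ is the number of pairs of steps at a common vertex. The entries of $B^2$, and hence of all higher powers, are at most $3\eta^2$. Since there are no loops, taking $e=f=e'$ proves (1).

For (2), the total weight of all walks is $(1+O(n^{-10}))/M$ by \eqref{eq:mix}. An inadmissible walk of positive weight has one of the following properties:
\begin{itemize}
\item[(a)] some $e_i$ with $0<i<k$ equals $e'$ or another $e_j$;
\item[(b)] three steps take place at one vertex;
\item[(c)] two steps $i,j$ satisfy $e_i=b(e_{j-1})$ and $e_j=b(e_{i-1})$.
\end{itemize}
There are $\tO(1)$ choices of the indices, and each property involves at most three steps. Fix the indices. There is a block of $\lceil T/10\rceil$ consecutive steps that misses these steps and also steps $1$ and $k$. By \eqref{eq:mix}, summing over the arcs inside the block contributes at most $2/M$. So the weight of the walks with the property is at most $2/M$ times its probability in the following experiment. Run the chain $B$ from $e$ up to the block, and then run the transposed chain from $f$ back to the block.

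In this experiment, each step chooses a prescribed arc with conditional probability at most $\eta$. The new endpoint of the chosen arc is a prescribed vertex with conditional probability at most $3\eta$. Each of (a)--(c) requires two vertices to coincide, and then requires a further prescribed arc or vertex. Its probability is therefore $O(\eta^2)$, unless the first coincidence is between two vertices fixed in advance, when it is $O(\eta)$. As there are no loops, the only such coincidences are the three listed in the statement. In the same way, two given steps share a vertex with probability at most $3\eta$, unless they are steps $1$ and $k$ and the head of $e$ is the tail of $f$.

Thus, when none of the three coincidences holds, the inadmissible walks have total weight $\tO(\eta^2)/M$, and the sum of $x$ times the weight is $\tO(\eta)/M$. In general these bounds are $\tO(\eta)/M$ and $\tO(1)/M$. Both claims follow.
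\end{proof}

\section{Character theory and embeddings with one face}\label{sec:char}

We now show that the probability of a single face is stable under small changes to a good hypermap. We start with an exact formula. For $t\in(0,1)^V$, put $s_w=t_w/(1-t_w)$ and
\[
 \Psi(t)=\Delta(s)\prod_wd_w(1-t_w)^{d_w-1}.
\]

\begin{lemma}\label{lem:formula}
In any hypermap, $M\,\PP[\text{one face}]=\int_{(0,1)^V}\Psi(t)\,dt$. If the hypermap is odd, then $\Psi(1-t)=\Psi(t)$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the permutation matrix of $\pi$. If $\varphi$ has cycle lengths $\ell_i$, then $\det((I-xE\Pi)|_W)=\prod_i(1-x^{\ell_i})/(1-x)$. At $x=1$ this is $M$ if there is one face, and zero otherwise.

For an operator $Y$ on $W$ we have $\det(I-Y)=\sum_k(-1)^k\tr\bigwedge^kY$. Let $W_w$ be the subspace of $W$ supported on $H_w$, and let $W_0=PW$. Then $\bigwedge W$ is the direct sum of the spaces $\bigwedge W_0\otimes\bigotimes_w\bigwedge^{k_w}W_w$. The representation $\bigwedge^kW_w$ of the symmetric group on $H_w$ is irreducible, and is indexed by the hook $(d_w-k,1^k)$. It has dimension $\binom{d_w-1}k$ and character $(-1)^k$ on a full cycle \cite[Lecture 4]{FH}. By Schur's lemma and independence, $\E\bigwedge\Pi$ acts on the summand indexed by $(k_w)$ as the scalar
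\[
 \prod_w\frac{(-1)^{k_w}}{\binom{d_w-1}{k_w}}=\prod_w\int_0^1(-s_w)^{k_w}d_w(1-t_w)^{d_w-1}\,dt_w .
\]
The operator $\bigwedge(P-sQ)$ acts on the same summand as $\prod_w(-s_w)^{k_w}$. This proves the formula.

Replacing $t$ by $1-t$ inverts the symmetric matrix $P-sQ$. Since $E$ is orthogonal, taking transposes gives $\Delta(s)=\det(-B_s|_W)\Delta(1/s)$. Finally,
\[
 \det(-B_s|_W)=(-1)^{M-1}\operatorname{sgn}(\varphi)\prod_ws_w^{d_w-1},
\]
and the sign in this expression is positive for an odd hypermap.
\end{proof}

The integrand can change sign. The next lemma shows that only two small corners of the cube matter, and $\Psi$ is positive on both.

\begin{lemma}\label{lem:corner}
For a good odd hypermap and $\alpha\in\{\eta,2\eta\}$,
\[
 M\,\PP[\text{one face}]=(2+O(n^{-10}))\int_{(0,\alpha]^V}\Psi(t)\,dt .
\]
\end{lemma}

\begin{proof}
Let $X=\{w:t_w>\alpha\}$ and $Y=\{w:t_w\ge1-\alpha\}$, and write $H_X=\bigcup_{w\in X}H_w$. By the symmetry $t\mapsto1-t$, it suffices to bound the integral of $|\Psi|$ over the region where $X\ne\emptyset$ and $|H_Y|\le|H_{V\setminus X}|$. In this region $|H_Y|\le M/2$.

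Let $s^0$ be obtained from $s$ by setting the coordinates in $X$ to zero, so that \eqref{eq:mix} applies to $s^0$. Let $J$ be the orthogonal projection onto the constant vectors, and put
\[
 S=P-s^0Q-J,\qquad R=(I-ES)^{-1},\qquad \Gamma=RE .
\]
Then $\|R\|\le4/g$. Let $Q_X$ be the projection onto $\bigoplus_{w\in X}W_w$. Since $I-B_s=I-B_{s^0}+EsQ_X$, we have
\begin{equation}\label{eq:ratio}
 \Delta(s)/\Delta(s^0)=\det(I+sQ_X\Gamma Q_X),
\end{equation}
where the determinant is taken on the range of $Q_X$.

Every row and column of $S$ has Euclidean norm at most $\delta_0^{-1/2}+3\eta\le2\delta_0^{-1/2}$. Write $\Gamma=E+Z$, where
\[
 Z=ESRE=ESE+ESRESE .
\]
The first expression shows that the rows of $Z$ have norm at most $8/(g\sqrt{\delta_0})$. As there are no loops, $S(b(e),e)=-1/M$, so the second shows that $|Z(e,b(e))|\le17/(g\delta_0)$. It follows that $|\Gamma(e,e)|\le1/2$. It also follows that row $e$ of $\Gamma$, restricted to $H_X$, has squared norm at most $\one[b(e)\in H_X]+\kappa$, where $\kappa=100/(g^2\delta_0)=100L^{36}/\delta$.

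Let $D$ be the $H_X\times H_X$ submatrix of $(1-t)+t\Gamma$. For $e\in H_w$ with $w\in X$, row $e$ of $D$ has squared norm at most
\begin{equation}\label{eq:row}
 1+\kappa-t_w(1-t_w)-t_w^2\,\one[b(e)\notin H_X].
\end{equation}
Let $y$ be the number of arcs from $Y$ to $V\setminus X$, and let $z=|H_{X\setminus Y}|$. Apply the bound $\|PEP\|_W\le1-g$ to the indicator vector of $H_Y$. It shows that at least $g|H_Y|/2$ arcs go from $Y$ to $V\setminus Y$. Hence $y+z\ge\max\{z,g|H_Y|/2\}\ge g|H_X|/4$. For each of the $y+z$ arcs just counted, the last two terms of \eqref{eq:row} subtract at least $\eta/2$. The Frobenius norm of $D$ therefore satisfies
\[
 \|D\|_{\mathrm{F}}^2\le(1+\kappa-\eta g/8)|H_X| .
\]

The range of $Q_X$ has dimension $|H_X|-|X|$. Applying $x^2\le\exp(x^2-1)$ to the singular values of $Q_XDQ_X$ on this space gives
\[
 |\det(Q_XDQ_X)|\le\exp\big(\tfrac12(\|D\|_{\mathrm{F}}^2-|H_X|+|X|)\big)\le\exp(-L^{38}|X|),
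\]
where we used $|H_X|\ge\delta_0|X|$. This determinant is \eqref{eq:ratio} multiplied by $\prod_{w\in X}(1-t_w)^{d_w-1}$. Consequently
\[
 |\Psi(t)|\le\big(n\,\ee^{-L^{38}}\big)^{|X|}\Psi_X,\qquad\text{where }\ \Psi_X=\Delta(s^0)\prod_{w\notin X}d_w(1-t_w)^{d_w-1}.
\]
The function $\Psi_X$ is positive and depends only on the coordinates outside $X$.

Now keep those coordinates, and take $t_w\le n^{-3}$ for all $w\in X$. The identity \eqref{eq:ratio} still holds, and $\|sQ_X\Gamma Q_X\|\le n^{-2}$. So the ratio \eqref{eq:ratio} is at least $(1-n^{-2})^{n|X|}$, and $\Psi\ge\Psi_X$. The integral of $\Psi_X$ over $(0,\alpha]^{V\setminus X}$ is thus at most $n^{3|X|}\int_{(0,\alpha]^V}\Psi$. The lemma follows, since $\sum_{X\ne\emptyset}(n^4\ee^{-L^{38}})^{|X|}\le n^{-10}$.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $h$ and $h'$ be good hypermaps, where $h'$ is obtained from $h$ by conditioning on two faces with at most $3T$ arcs in total. Then
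\[
 \PP[h'\text{ has one face}]=(1+\tO(\delta^{-2}))\,\PP[h\text{ has one face}].
\]
\end{lemma}

\begin{proof}
We may assume that $h$ and $h'$ are odd, since otherwise both sides vanish. We use primes for the data of $h'$. Since $M\ge n\delta_0$, we have $M'/M=1+\tO(\delta^{-2})$.

Let $\xi_w$ be independent exponential variables of mean one, and put $t_w=1-\ee^{-\xi_w/d_w}$ and $t'_w=1-\ee^{-\xi_w/d'_w}$. The integral in Lemma~\ref{lem:corner} is then $\E[\Delta(s)\one[\max_w t_w\le\alpha]]$, and similarly for $h'$. If either of $t_w,t'_w$ is at most $\eta$, then the other is at most $2\eta$. Using both values of $\alpha$, we see that it suffices to prove
\begin{equation}\label{eq:stable}
 \ln\Delta'(s')-\ln\Delta(s)=\tO(\eta^2)
\end{equation}
when all coordinates of $t$ and $t'$ are at most $2\eta$.

Write $B=B_s$, and let $B'$ be $B'_{s'}$ padded with zero rows and columns. By \eqref{eq:entries}, these matrices have entries $O(\eta)$, and their absolute row and column sums are $1+O(\eta)$. There are at most three parallel arcs, so any product of between $2$ and $T$ of these matrices has entries $O(\eta^2)$.

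Let $D=B-B'$. Set aside the $O(T)$ rows and columns belonging to deleted arcs, or to arcs on which $b$ and $b'$ differ. The remaining nonzero entries of $D$ occur at the at most $3T$ vertices where $d'_w\ne d_w$. At such a vertex $s'_w=s_w(1+O(T/d_w))$, so these entries are
\[
 O(T/d_w^2)+O(T\eta/d_w)\one[f=b(e)].
\]
It follows that $\sum_{e,f}|D(e,f)|=\tO(1)$. Each row and column has at most three positions $(e,f)$ in which $e$ and $f$ are oppositely directed arcs with the same ends. The sum over these positions alone is therefore $\tO(\eta)$.

By \eqref{eq:mix}, $\ln\Delta(s)=-\sum_{k\ge1}(\tr B^k-1)/k$, and the terms with $k>T$ contribute $O(n^{-10})$. The same holds for $h'$. Both traces vanish for $k=1$. For $k=2$ their difference is $\tr D(B+B')$, which involves only oppositely directed pairs and so is $\tO(\eta^2)$. For $3\le k\le T$, the difference is a sum of $k$ traces of $D$ times a product of $k-1$ of the matrices $B,B'$. This is again $\tO(\eta^2)$, which proves \eqref{eq:stable}.
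\end{proof}

\section{Asymptotic uniformity of face lengths}\label{sec:uniform}

To apply these estimates, we must know that the unused darts are dense. Put $\ell_1=\lceil N/L^3\rceil$ and $\ell_2=\lceil N/L^4\rceil$. Call an embedding \emph{typical} if the following two statements hold for every $F\in\mathcal F$.
\begin{itemize}
\item Each facial trail of length at most $\ell_1$ contains at most $9|F|/L^3$ darts of $F$.
\item Each facial trail of length $\ell_2$ contains at least $|F|/L^5$ darts of $F$.
\end{itemize}

\begin{lemma}\label{lem:typical}
A random embedding is typical with probability at least $1-\ee^{-\sqrt\delta}$.
\end{lemma}

\begin{proof}
Fix a dart $e_0$ and reveal $e_i=\varphi^i(e_0)$ in order. Call a time $i<\ell_1$ \emph{live} if $e_0,\dots,e_i$ are distinct and their complement is $\frac23$-dense. At a live time, condition on this trail. If it is closed, reveal one more dart; this either completes the face or gives a trail that is not closed. Unless the face is complete, we have a good hypermap with $0.9N\le M\le N$, and its unused darts are $\frac12$-dense. Apply Lemma~\ref{lem:walk} with $k\in\{T-1,T\}$. For each unused dart $f$, the probability that $e_0,\dots,e_{i+T}$ are distinct and $e_{i+T}=f$ lies between $1/(2N)$ and $2/N$.

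Fix $F\in\mathcal F$. Let $X_i$ indicate that $i$ is live, that $e_0,\dots,e_{i+T}$ are distinct, and that $e_{i+T}\in F$. Let $X_i'$ indicate that $X_i=1$ or that one of the first two conditions fails. Both variables are determined by time $i+T$. Given the history up to time $i$, the mean of $X_i$ is at most $2|F|/N$, and the mean of $X'_i$ is at least $|F|/(4N)$. Within each residue class of $i$ modulo $T$, we may therefore compare with a binomial variable and use Chernoff's bound. We obtain
\[
 \sum_{i<\ell_1}X_i\le\frac{8|F|}{L^3},\qquad \sum_{i<\ell_2-T}X'_i\ge\frac{|F|}{L^5},
\]
except with probability $2T\exp(-c|F|/(L^4T))$, where $c>0$ is absolute. There are at most $(2n)^j$ cuts with a side of $j$ vertices. By \eqref{eq:cut}, the inequalities hold for all $F$ and all $e_0$, except with probability at most $\exp(-\delta/L^{26})\le\ee^{-\sqrt\delta}$.

Suppose that they all hold. By induction, every time $i<\ell_1$ at which $e_0,\dots,e_i$ are distinct is live, because these darts include at most $T+8|F|/L^3\le9|F|/L^3$ members of each $F$. This gives the first condition. If $e_0,\dots,e_{\ell_2-1}$ are distinct, then $X'_i=\one[e_{i+T}\in F]$ for $i<\ell_2-T$, which gives the second.
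\end{proof}

For $k>T$, a \emph{$k$-stub} is either a trail of length $k-T$ that is not closed, or a trail of length $k-T+1$ whose first $k-T$ darts form a closed trail. A stub is never closed, since $G$ has no loops. In a face of length at least $k$, each dart is the start of exactly one facial $k$-stub. After conditioning on a $k$-stub, it lies in a face of length $k$ precisely when its arc lies in a face of the hypermap of a specified length, which is $T$ or $T+1$.

\begin{lemma}\label{lem:few}
With probability $1-\tO(\delta^{-2})$, we have $N_U\ge N/2$ and there are at most $r_0=\lfloor2L^3\rfloor$ long faces.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{lem:walk}(1) and Markov's inequality.

For the second, let $j=\lceil L^2\rceil$. Count ordered $j$-tuples of distinct faces with lengths in $(T,\ell_1]$ whose union has a $\frac12$-dense complement. Given the earlier faces of a tuple, we find the next face, of length $k$, by choosing one of at most $N$ darts and revealing its $k$-stub. We need only continue if the unused darts are $\frac12$-dense. In that case Lemma~\ref{lem:walk} shows that the face has length $k$ with probability at most $2/N$. Each face is found from $k$ darts, so the expected number of tuples is at most $(\sum_{k=2}^N2/k)^j\le(4L)^j$.

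A typical embedding with at least $j$ faces of these lengths has at least $j!$ such tuples, since $9j/L^3<1/2$. This has probability at most $(4L)^j/j!\le n^{-2}$. Finally, at most $L^3$ faces are longer than $\ell_1$.
\end{proof}

We can now compare the probabilities of two partitions. For a fixed value of $U$, define
\begin{align*}
 q_U(\lambda)&=z_\lambda\,\PP[\text{the short faces are $U$ and the long faces have lengths }\lambda],\\
 \beta_U&=\PP[\text{the short faces are $U$ and the embedding is not typical}].
\end{align*}
Here $z_\lambda$ counts the ways to list the long faces in a prescribed order of lengths and to choose a root dart in each. Our aim is to show that $q_U$ is nearly constant.

\begin{lemma}\label{lem:merge}
Let $\lambda$ be a partition of $N_U$ with $r$ parts, all greater than $T$. Let $k_1,k_2,m$ be three of its parts, where $m\ge N/(5L^3)$. Let $\lambda'$ be obtained by replacing these parts by $m'=k_1+k_2+m$. Then
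\[
 q_U(\lambda)=(1+\tO(\delta^{-2}))\,q_U(\lambda')+O(N^r\beta_U).
\]
\end{lemma}

\begin{proof}
A \emph{configuration} consists of the faces in $U$, an ordered list of rooted faces whose lengths are the other $r-3$ parts of $\lambda$, a $k_1$-stub and a $k_2$-stub, all disjoint. It \emph{occurs} if these are faces and facial trails of the embedding. For a configuration $c$, define two events, each of which includes the requirement that $c$ occurs.
\begin{itemize}
\item $\mathcal A_c$: the stubs lie in distinct faces of lengths $k_1$ and $k_2$, and all remaining darts form one face.
\item $\mathcal B_c$: the stubs and all the unused darts together form one face.
\end{itemize}
In a face of length $m'$, there are $m'$ choices of the first stub and then $m+O(T)$ choices of a disjoint second stub. Therefore
\begin{equation}\label{eq:double}
 \sum_c\PP[\mathcal A_c]=\frac{q_U(\lambda)}m,\qquad \sum_c\PP[\mathcal B_c]=(m+O(T))\,q_U(\lambda').
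\end{equation}

Under either event, the unused darts contain a facial trail of length at least $m/2\ge\ell_2$. If they are not $L^{-5}$-dense, then the embedding is not typical. In a given embedding, a configuration is determined by $r-1$ darts. So the configurations that fail this density condition contribute at most $N^{r-1}\beta_U$ to each sum.

Now let $c$ satisfy the density condition, and condition on its occurrence. We obtain a good hypermap $h$ with $M=m+O(T)$ arcs. Let $e_1,e_2$ be the arcs of the stubs. Call $c$ \emph{adjacent} if the head of one of them is the tail of the other. By \eqref{eq:cut}, the unused darts remain $L^{-6}$-dense after deleting any $3T$ of them. Hence the hypermaps obtained by closing one or both stubs are also good.

Apply Lemma~\ref{lem:walk} with $e=f=e_1$ and $e'=e_2$. Then condition on the resulting face, and apply it with $e=f=e'=e_2$. Finally condition on the second face, and apply Lemma~\ref{lem:stable}. Since $T/m=\tO(\delta^{-2})$, this gives
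\[
 \PP[\mathcal A_c]=\Big(1+\tO(\delta^{-2})+\tO(\delta^{-1})\one[c\text{ is adjacent}]\Big)\frac{\PP[\mathcal B_c]}{m^2}.
\]
Given the first stub, at most $2n$ choices of the second make $c$ adjacent. So the adjacent configurations contribute at most $2n\,q_U(\lambda')$ to the second sum in \eqref{eq:double}. As $n/m=\tO(\delta^{-1})$, summing over $c$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Fix $U$ with $N_U\ge N/2$, and write $\nu=\nu_{N_U,T,\varepsilon_U}$. Both $\Lambda_U$ and $\nu$ are supported on partitions of $N_U$ whose parts exceed $T$ and whose number of parts has parity $\varepsilon_U$. Let $T'=T+1$. Set $\lambda_0=(N_U)$ if $\varepsilon_U$ is odd, and $\lambda_0=(N_U-T',T')$ if it is even.

Let $\lambda$ be such a partition with at most $r_0$ parts. Its largest part is at least $N/(4L^3)$, so we may use Lemma~\ref{lem:merge} to merge the other parts into it, two at a time. In the odd case we reach $\lambda_0$. In the even case we reach $(N_U-k,k)$ for some $k\le N_U/2$. Both this partition and $\lambda_0$ are obtained by one merge from the partition with parts $N_U-k-2T',k,T',T'$. In either case,
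\begin{equation}\label{eq:flat}
 q_U(\lambda)=(1+\tO(\delta^{-2}))\,q_U(\lambda_0)+O(r_0N^{r_0+4}\beta_U).
\end{equation}

We next bound the mass that $\nu$ gives to the other partitions. A partition with $r$ parts has a part of size at least $N_U/r$. So the sum of $1/z_\lambda$ over the relevant partitions with $r$ parts is at most $r(\ln N)^{r-1}/((r-1)!\,N_U)$. Also $1/z_{\lambda_0}\ge1/(T'N_U)$. Hence $\nu$ gives mass at most
\[
 T'\sum_{r>r_0}\frac{r(2L)^{r-1}}{(r-1)!}\le n^{-2}
\]
to the partitions with more than $r_0$ parts.

Let $p_U$ be the probability that the short faces are $U$. Define $a_U$ by $a_U\nu(\lambda)=q_U(\lambda_0)/z_\lambda$ on the support of $\nu$, and put
\[
 x_U=N^{3r_0}\beta_U+\PP[\text{the short faces are $U$ and there are more than $r_0$ long faces}].
\]
There are at most $N^{r_0}$ partitions with at most $r_0$ parts. Dividing \eqref{eq:flat} by $z_\lambda$ and summing, we obtain
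\[
 \sum_\lambda|p_U\Lambda_U(\lambda)-a_U\nu(\lambda)|\le\tO(\delta^{-2})\,a_U+x_U .
\]
The same bound then holds for $|p_U-a_U|$. Thus $a_U\le2(p_U+x_U)$, and
\[
 p_U\|\Lambda_U-\nu\|\le\tO(\delta^{-2})\,p_U+2x_U .
\]
Now sum over $U$. By Lemma~\ref{lem:typical}, $N^{3r_0}\sum_U\beta_U\le\exp(12L^4-\sqrt\delta)\le\delta^{-2}$. Lemma~\ref{lem:few} bounds the rest of $\sum_Ux_U$, and also the probability that $N_U<N/2$.
\end{proof}

\section{Face lengths in the complete graph}\label{sec:complete}

For $K_n$ we have $\delta=n-1$ and $\gamma=1-1/(n-1)$, so $\tO$ now hides a power of $\ln n$. It remains to find the distribution of the short face lengths. We use a standard form of inclusion--exclusion, and include the proof.

For a random finite multiset $\Xi$ of integers, let $\mu_\Xi(\mathbf k)$, where $\mathbf k=(k_1,\dots,k_j)$, be the expected number of ordered $j$-tuples of distinct members of $\Xi$ with these values.

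\begin{lemma}\label{lem:sieve}
For any $j_0\ge1$, the total variation distance between the distributions of $\Xi$ and $\Xi'$ is at most
\[
 \sum_{j<j_0}\frac{2^j}{j!}\sum_{\mathbf k\in\mathbb Z^j}|\mu_\Xi(\mathbf k)-\mu_{\Xi'}(\mathbf k)|+\frac{2^{j_0}}{j_0!}\sum_{\mathbf k\in\mathbb Z^{j_0}}\big(\mu_\Xi(\mathbf k)+\mu_{\Xi'}(\mathbf k)\big).
\]
\end{lemma}

\begin{proof}
Let $f$ be the indicator of a set of multisets. Treating the members of $\Xi$ as distinguishable, put $\hat f(X)=\sum_{Y\subseteq X}(-1)^{|X\setminus Y|}f(Y)$. Then $f(\Xi)=\sum_{X\subseteq\Xi}\hat f(X)$ and $|\hat f(X)|\le2^{|X|}$. Order the members of $\Xi$, and group the subsets of size at least $j_0$ by their last $j_0$ members. The sum of $\hat f$ over each group is an alternating sum of $2^{j_0}$ values of $f$. So these subsets contribute at most $2^{j_0}\binom{|\Xi|}{j_0}$ in absolute value. Take expectations and compare with $\Xi'$.
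\end{proof}

Set $\theta_3=1+3/n$, $\theta_4=1+2/n$, and $\theta_k=1$ for $k\ge5$.

\begin{lemma}\label{lem:short}
The numbers of faces of lengths $k=3,\dots,T$ in a random embedding of $K_n$ are within $\tO(n^{-2})$ in total variation of independent Poisson variables with means $\theta_k/k$.
\end{lemma}

\begin{proof}
Let $\Xi$ be the multiset of short face lengths and let $j_0=\lceil\ln n\rceil$. Take $k_1,\dots,k_j\in[3,T]$ with $j\le j_0$, and put $m=\sum_ik_i=\tO(1)$. Write vertices of $K_n$ in the $m$ positions around $j$ rooted polygons of lengths $k_1,\dots,k_j$. Then $k_1\cdots k_j\,\mu_\Xi(\mathbf k)$ is the sum, over all such assignments, of the probability that the polygons are distinct faces.

The assignments with $m$ distinct vertices contribute
\[
 \frac{n(n-1)\cdots(n-m+1)}{(n-2)^m}=1+\frac{2m-\binom m2}n+\tO(n^{-2}).
\]
Next suppose that exactly one pair of positions has the same vertex. The probability is zero if these positions are within distance two on one polygon. Every other pair of positions contributes
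\[
 \frac{n(n-1)\cdots(n-m+2)}{(n-2)^{m-1}(n-3)}=\frac1n+\tO(n^{-2}).
\]
A polygon of length $k$ contains $3$ excluded pairs if $k=3$, contains $6$ if $k=4$, and contains $2k$ if $k\ge5$. Finally, at most $m^{2i}n^{m-i}$ assignments use $m-i$ distinct vertices, and each has probability at most $(n-m-1)^{-m}$. Those with $i\ge2$ contribute $\tO(n^{-2})$ in total. Adding these contributions gives
\[
 k_1\cdots k_j\,\mu_\Xi(\mathbf k)=\theta_{k_1}\cdots\theta_{k_j}+\tO(n^{-2}).
\]

For the Poisson variables the same formula holds with no error. Since $\sum_{k=3}^T1/k\le\ln T$, Lemma~\ref{lem:sieve} bounds the distance by
\[
 \tO(n^{-2})\,\ee^{2\ln T}+O\big((2\ln T)^{j_0}/j_0!\big)=\tO(n^{-2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complete}]
Under $\nu_{N,2,\varepsilon}$, the conditional distribution of the parts greater than $T$, given the others, is exactly the reference distribution in Theorem~\ref{thm:general}. By that theorem, up to an error $\tO(n^{-2})$, the required distance equals the distance between the distributions of the parts of size at most $T$.

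Let $\Xi'$ be the multiset of cycle lengths at most $T$ in a uniform permutation of $N$ symbols with a prescribed sign. Then $\mu_{\Xi'}(\mathbf k)=1/(k_1\cdots k_j)$ whenever $1\le k_i\le T$ and $\sum_ik_i\le N-2$. Lemma~\ref{lem:sieve}, with $j_0=\lceil\ln n\rceil$, shows that the cycle counts are within $O(n^{-2})$ of independent Poisson variables with means $1/k$. Conditioning on the absence of cycles of lengths $1$ and $2$ multiplies this error by a bounded factor.

By Lemma~\ref{lem:short}, it remains to compare two pairs of independent Poisson variables. Their means are $(\frac13+\frac1n,\frac14+\frac1{2n})$ and $(\frac13,\frac14)$. The likelihood ratio at $(x,y)$ is
\[
 \ee^{-3/(2n)}(1+3/n)^x(1+2/n)^y .
\]
For large $n$, this is less than $1$ only at $(0,0)$. The distance between the two pairs is therefore
\[
 \ee^{-7/12}\big(1-\ee^{-3/(2n)}\big)=\frac{3\,\ee^{-7/12}}{2n}+O(n^{-2}).\qedhere
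\]
\end{proof}

\begin{remark}
We have not optimised the powers of $L$. Theorem~\ref{thm:general} gives no information for graphs of bounded degree, and it does not cover bipartite graphs, whose faces all have even length. We expect that, for non-bipartite expanders of any fixed degree at least three, the long faces satisfy the same asymptotic uniformity with an error tending to zero. We have not proved this, since both Lemma~\ref{lem:corner} and Lemma~\ref{lem:typical} rely on large degrees.
\end{remark}

\end{document}
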